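\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\lam}{\lambda}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\tp}{\mathsf t}
\newcommand{\gs}[2]{\langle #1,\,#2\rangle}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{A decomposition rule for tensor products of an arbitrary and a three-row
representation of the symmetric group}
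\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a positive combinatorial rule for the tensor product of two irreducible
complex representations of $\Sym_n$, one labeled by a three-row partition
$(n-b-c,b,c)$ and the other by a partition $\lam$ with a row or a column of length
at least $2b+c-1$. If $2b+c\le\lceil\sqrt n\,\rceil+1$, every $\lam$ qualifies.
The rule places these Kronecker coefficients in $\#\mathsf P$. We also show that
lowering the bound $2b+c-1$ by $n^{\varepsilon}$ is as hard as the unrestricted
three-row problem.
\end{abstract}

\section{Introduction}

The irreducible complex representations $L(\lam)$ of the symmetric group $\Sym_n$
are labeled by the set $\PP_n$ of partitions of $n$. The Kronecker problem asks for
objects which count the multiplicities in
$$
L(\lam)\otimes L(\nu)\cong\bigoplus_{\mu\in\PP_n}m^{\mu}_{\lam,\nu}\,L(\mu),
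$$
as Littlewood--Richardson tableaux do for the general linear groups. One wants the
objects to be recognizable in time polynomial in $n$, so that the multiplicity
belongs to the class $\#\mathsf P$.

For arbitrary $\lam$ and $\mu$, such rules are known for two main families of $\nu$.
Hooks were treated by Hayashi \cite{Hayashi}, using Zelevinsky's pictures, and by
Blasiak \cite{Blasiak}; see also Liu \cite{Liu}. For a two-row partition $(n-b,b)$,
Ballantine and Orellana \cite{BO} found a rule when $\lam$ has a row or a column of
length at least $2b-1$. Lauda and Panova \cite{LP} recently removed this hypothesis,
by combining a fermionic formula \cite{Kirillov,KSS} with the marked trees of Pak,
Panova and Swanson \cite{PPS}.

Two other recent results concern general $\nu$. Pak and Slonim \cite{PS} give a
$\#\mathsf P$ formula for almost all triples, but for large $n$ their families contain
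no partition with three rows. Guo, Kang and Xiong \cite{GKX} count
$m^{\mu}_{\lam,\nu}$ by a greedy procedure which runs through exponentially many
tableaux, and so does not give membership in $\#\mathsf P$.

The present paper treats three-row partitions $\nu=(n-b-c,b,c)$. We construct a set
$\PT_{b,c}(\lam,\mu)$ and prove (Theorem \ref{main}) that
\begin{equation}
\label{intro}
L(\lam)\otimes L(n-b-c,b,c)\cong\bigoplus_{\mu\in\PP_n}|\PT_{b,c}(\lam,\mu)|\cdot L(\mu)
\qquad\text{if }\lam_1\ge 2b+c-1 .
\end{equation}
Nothing is assumed about $\mu$ or about $\lam_1-\lam_2$. In particular $\lam$ may be a
rectangle or a staircase, far from the stable range. Since $\lam$ and $\mu$ can be
conjugated simultaneously, we obtain a rule for {\it all} $\lam,\mu\in\PP_n$ as soon as
$2b+c\le\lceil\sqrt n\,\rceil+1$. The case $c=0$ is exactly the range of \cite{BO}. As
an application, we decompose all two-row Schur functors of the adjoint representation
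of $\mathfrak{sl}_l$.

The result adds a new family to the hook and two-row rules, and does not contain them.
It also falls short of a rule for all three-row partitions. Proposition \ref{barrier}
shows that a rule for $\lam_1\ge 2b+c-n^{\varepsilon}$, with any fixed $\varepsilon>0$,
would already solve that problem.

We start from an alternating sum of three $SL_2$-characters. Each of them is a sum over
pictures dressed with a triangular array of integers. The arrays come from a change of
variables in the fermionic formula, which makes the dependence on the first two rows
local. One part of the negative terms is cancelled by the move of Ballantine and
Orellana. The other part is cancelled by two new moves, which also change the array.

\section{Preliminaries}

\subsection{Partitions and Gaussian polynomials}
\label{gauss}

For a partition $\lam$, we write $l(\lam)$ for its length and $\lam^{\tp}$ for its
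conjugate, and put $\lam_i=0$ for $i>l(\lam)$. Let $m_i(\lam)$ be the number of parts
equal to $i$, and let $Q_i(\lam)=\sum_t\min(i,\lam_t)$. Then
$m_i=2Q_i-Q_{i-1}-Q_{i+1}$ for $i\ge1$. We put $x_+=\max(x,0)$. In statements about
complexity, partitions are written in unary.

For $d,m,p\ge0$, let
$$
[d]=\frac{q^d-q^{-d}}{q-q^{-1}},\qquad
\gs mp=\prod_{t=1}^m\frac{[p+t]}{[t]}=\gs pm .
$$
Thus $\gs mp$ is the centered Gaussian polynomial, and $\gs1d=[d+1]$. We will use
\begin{equation}
\label{CG}
[2][d+1]=[d]+[d+2],\qquad [d+1][d'+1]-[d][d']=[d+d'+1].
\end{equation}
A Laurent polynomial $f$ invariant under $q\mapsto q^{-1}$ has a unique expansion
$f=\sum_{h\ge0}(f:h)\,[h+1]$.

For a product $f$ of Gaussian polynomials, the numbers $(f:h)$ have the following
description \cite{PPS,LP}. The identity of O'Hara and Zeilberger \cite{OHara,Zeilberger}
reads
$$
\gs mp=\sum_{\kappa\in\PP_m}\ \prod_{j:\,m_j(\kappa)>0}\gs{m_j(\kappa)}{(p+2)j-2Q_j(\kappa)},
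$$
where terms with a negative second argument are omitted. Apply it repeatedly to every
factor with $m\ge2$. The successive choices of $\kappa$ form a forest, whose ordered
leaves are factors $[d_1+1],\dots,[d_t+1]$. A {\it marking of height $h$} is a sequence
of integers $z_1,\dots,z_t$ such that
$$
0\le z_i\le\min(d_i,H_{i-1}),\qquad H_t=h,
$$
where $H_0=0$ and $H_i=H_{i-1}+d_i-2z_i$. Let $\MF(f,h)$ be the set of forests with a
marking of height $h$. If $f$ is given as a sum of products, let $\MF(f,h)$ be the
disjoint union over the summands. The Clebsch--Gordan rule gives
\begin{equation}
\label{forest}
(f:h)=|\MF(f,h)|\ge0 .
\end{equation}

\subsection{Representations}

The number $m^{\mu}_{\lam,\nu}$ is symmetric in its three arguments, and it does not
change when two of them are conjugated. For $\eta,\theta\in\PP_k$, put
$$
K_{\eta\theta}=\sum_{\rho\in\PP_k,\ l(\rho)\le2}m^{\rho}_{\eta,\theta}\,[\rho_1-\rho_2+1].
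$$

\begin{lemma}
\label{spin}
We have $(K_{\eta\theta}:h)=0$ for $h<2(\eta_1+\theta_1)-3k$.
\end{lemma}

\begin{pf}
The module $L(\eta)$ is a quotient of the Young permutation module of type $\eta$. So
it is spanned by vectors each of which is fixed by the symmetric group of some
$\eta_1$-element subset of $\{1,\dots,k\}$. Hence $L(\eta)\otimes L(\theta)$ is spanned
by vectors each of which is fixed by the symmetric group of a subset with at least
$\eta_1+\theta_1-k$ elements. Every quotient $L(\rho)$ contains a nonzero vector of this
kind, so $\rho_1\ge\eta_1+\theta_1-k$ by the branching rule. Finally,
$\rho_1-\rho_2=2\rho_1-k$ when $l(\rho)\le2$.
\end{pf}

Let $\lam,\mu\in\PP_n$ and $\eta,\theta\in\PP_k$. For a finitely supported matrix
$A=(a_{ij})_{i,j\ge1}$ of nonnegative integers, put
$$
\alpha_{ij}=\eta_i+\sum_{t\le j}a_{it}\quad(j\ge0),\qquad
\beta_{ij}=\theta_j+\sum_{t\le i}a_{tj}\quad(i\ge0).
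$$
Let $\Pic(\lam/\eta,\mu/\theta)$ be the set of such matrices with row sums
$\lam_i-\eta_i$ and column sums $\mu_j-\theta_j$ which satisfy
\begin{equation}
\label{LR}
\alpha_{i,j-1}\ge\alpha_{i+1,j},\qquad \beta_{i-1,j}\ge\beta_{i,j+1}\qquad(i,j\ge1).
\end{equation}
Read $a_{ij}$ as the number of letters $j$ in row $i$ of a filling of $\lam/\eta$ with
weakly increasing rows. Then \eqref{LR} says that the filling is semistandard and that
its reverse reading word is a lattice word when started from the weight $\theta$. These
fillings encode the pictures between the two skew diagrams. The
Littlewood--Richardson rule for two skew shapes \cite{Zelevinsky,RW} states that
\begin{equation}
\label{Zel}
|\Pic(\lam/\eta,\mu/\theta)|=\sum_{\zeta\in\PP_{n-k}}LR^{\lam}_{\eta,\zeta}\,LR^{\mu}_{\theta,\zeta}.
\end{equation}

\section{The polynomials $Z_k$}

Fix $\lam,\mu\in\PP_n$. For $k\ge0$, we define
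$$
Z_k=\sum_{\eta,\theta\in\PP_k}|\Pic(\lam/\eta,\mu/\theta)|\,K_{\eta\theta},
$$
and we put $Z_k=0$ for $k<0$. The following formula is standard.

\begin{theorem}
\label{alternating}
{\rm(1)} Let $\rho\in\PP_k$ with $l(\rho)\le2$ and $k\le n$. The multiplicity $w(\rho)$ of
$L(\rho)\boxtimes L(n-k)$ in the restriction of $L(\lam)\otimes L(\mu)$ to
$\Sym_k\times\Sym_{n-k}$ is $(Z_k:\rho_1-\rho_2)$.\\
{\rm(2)} If $\nu=(n-k,b,c)$ is a partition and $k=b+c$, then
\begin{equation}
\label{alt}
m^{\mu}_{\lam,\nu}=\bigl(Z_k-[2]Z_{k-1}+Z_{k-2}:b-c\bigr).
\end{equation}
\end{theorem}

\begin{pf}
The restriction of $L(\lam)$ is
$\bigoplus_{\eta,\zeta}LR^{\lam}_{\eta,\zeta}\,L(\eta)\boxtimes L(\zeta)$, and the trivial
module occurs $\delta_{\zeta\zeta'}$ times in $L(\zeta)\otimes L(\zeta')$. With
\eqref{Zel}, this gives
\begin{equation}
\label{w}
w(\rho)=\sum_{\eta,\theta}|\Pic(\lam/\eta,\mu/\theta)|\,m^{\rho}_{\eta,\theta},
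\end{equation}
which is Part (1). Expanding the Jacobi--Trudi determinant of $\nu$ along its first row
and using Frobenius reciprocity, we get
\begin{equation}
\label{JT}
m^{\mu}_{\lam,\nu}=w(b,c)-w(b-1,c)-w(b,c-1)+w(b-1,c-1),
\end{equation}
where terms whose argument is not a partition are omitted. Part (2) follows from
Part (1) and \eqref{CG}.
\end{pf}

\section{Cancellation of the negative terms}

In this section, we write $Z_k$ as a sum of products of Gaussian polynomials, and then
cancel the negative terms of \eqref{alt} one product at a time.

\subsection{Patterns}

Let $\eta,\theta\in\PP_k$. Consider a sequence $X=(X_1,X_2,\dots)$ in which $X_i$ is a
multiset of $i$ integers, and put $X_0=\emptyset$. For $u\in\Z$, let $n_i(u)$ be the
multiplicity of $u$ in $X_i$, and let
$$
F_i(u)=\sum_{x\in X_i}(x-u)_+,\qquad G_i(u)=\sum_{x\in X_i}(u-x)_+ ,
$$
\begin{equation}
\label{dF}
d_i(u)=\eta_i-\eta_{i+1}+2F_i(u)-F_{i-1}(u)-F_{i+1}(u).
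\end{equation}
We call $X$ a {\it pattern} of type $(\eta,\theta)$ if the following conditions hold:
\begin{quote}
(P1) The sum of the elements of $X_i$ is $\sigma_i:=\sum_{j\le i}(\theta_j-\eta_j)$.\\
(P2) $X_i$ consists of zeros for all large $i$.\\
(P3) $d_i(u)\ge0$ for all $i\ge1$ and $u\in\Z$.
\end{quote}
By (P1), we have $F_i(u)-G_i(u)=\sigma_i-iu$. Hence
\begin{equation}
\label{dG}
d_i(u)=\theta_i-\theta_{i+1}+2G_i(u)-G_{i-1}(u)-G_{i+1}(u).
\end{equation}
The {\it weight} of $X$ is
$$
\wt(X)=\prod_{i\ge1}W_i,\qquad W_i=\prod_{u\in\Z}\gs{n_i(u)}{d_i(u)} .
$$
All but finitely many factors are equal to $1$.

\begin{proposition}
\label{pattern}
In a pattern of type $(\eta,\theta)$, every $x\in X_i$ satisfies
$-\theta_{i+1}\le x\le\eta_{i+1}$. Moreover $K_{\eta\theta}=\sum_X\wt(X)$, where $X$ runs
over the patterns of type $(\eta,\theta)$.
\end{proposition}

We deduce this from the fermionic formula in Sect.\ \ref{proofpattern}. The change of
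variables is a form of the transposition duality of rigged configurations
\cite{Kirillov,KSS}. The shape of the sum was suggested by the monopole formula of
\cite{CHZ}, which is not used in the proof.

\begin{example}
{\rm
Let $\eta=\theta=(2,1,1)$. There are two patterns, with $X_2=\{0,0\}$ and
$X_2=\{1,-1\}$, all other entries being zero. Their weights are $[2][4]$ and $1$. So
$K_{\eta\theta}=[5]+[3]+[1]$.
}
\end{example}

Write $X_1=\{v\}$, so that $v=\theta_1-\eta_1$. We put
$$
D=d_1(v),\qquad W=\prod_{i\ge2}W_i,\qquad\text{so that}\qquad\wt(X)=[D+1]\,W .
$$

\begin{lemma}
\label{first}
If $X$ satisfies {\rm(P1)}, then
\begin{equation}
\label{D}
D=\eta_1-\eta_2-F_2(v)=\theta_1-\theta_2-G_2(v),
\end{equation}
and the case $i=1$ of {\rm(P3)} is equivalent to $D\ge0$.
\end{lemma}

\begin{pf}
For $u\ge v$, \eqref{dF} gives $d_1(u)=\eta_1-\eta_2-F_2(u)$, which is weakly increasing
in $u$. For $u\le v$, \eqref{dG} gives $d_1(u)=\theta_1-\theta_2-G_2(u)$, which is weakly
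decreasing.
\end{pf}

\subsection{Dressed pictures}

A {\it dressed picture} of type $(\lam,\mu)$ and size $k$ is a quadruple
$S=(\eta,\theta,X,A)$, where $\eta,\theta\in\PP_k$, $X$ is a pattern of type
$(\eta,\theta)$, and $A\in\Pic(\lam/\eta,\mu/\theta)$. Let $\DP_k$ be the set of these.
We attach to $S$ the quantities $\wt$, $v$, $D$, $W$ of its pattern. By Proposition
\ref{pattern},
\begin{equation}
\label{Zsum}
Z_k=\sum_{S\in\DP_k}[D+1]\,W .
\end{equation}
We also attach to $S$ the integers
$$
s=\alpha_{10}-\alpha_{21}=\eta_1-\eta_2-a_{21},\qquad
s'=\beta_{01}-\beta_{12}=\theta_1-\theta_2-a_{12}.
$$
The case $i=j=1$ of \eqref{LR} says that $s,s'\ge0$.

For $(i,j)=(1,1),(2,1),(1,2)$, we define an operation $E_{ij}$. It subtracts $1$ from
$a_{ij}$, adds $1$ to $\eta_i$ and to $\theta_j$, and replaces $v$ by the new value of
$\theta_1-\eta_1$. Everything else, including $X_2,X_3,\dots$, is kept. These operations
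preserve (P1), (P2) and the conditions on the row and column sums of $A$.

\begin{lemma}
\label{moves}
Let $S\in\DP_k$.\\
{\rm(1)} If $a_{11}>0$, then $E_{11}S\in\DP_{k+1}$. The operation adds $1$ to each of
$D,s,s'$ and preserves $W$. Moreover, $S$ is the image of a dressed picture under
$E_{11}$ if and only if $D,s,s'>0$.\\
{\rm(2)} If $D>0$ and $a_{21}>0$, then $E_{21}S\in\DP_{k+1}$. The operation preserves $s$
and adds $1$ to $s'$. It replaces $D$ by $D-1+e$, where $e$ is the number of elements
$x>v$ of $X_2$. It adds $1$ to $d_2(u)$ for $u>v$, and preserves all other $d_i(u)$ with
$i\ge2$.\\
{\rm(3)} If $D>0$ and $a_{12}>0$, then the same holds for $E_{12}$, with $s$ and $s'$
interchanged and with ``$>v$'' replaced by ``$<v$''.
\end{lemma}

\begin{pf}
(1) Among the numbers $\alpha_{ij}$ and $\beta_{ij}$, only $\alpha_{10}$ and $\beta_{01}$
change. They occur in \eqref{LR} only through $s\ge0$ and $s'\ge0$. The sequence $X$ and
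the functions $d_i$ with $i\ge2$ do not change, and $D$ increases by $1$. By Lemma
\ref{first}, this proves the assertions about $E_{11}S$, and also the ``only if'' part.
If $D,s,s'>0$, then $\eta_1>\eta_2$ and $\theta_1>\theta_2$ by \eqref{D}. So the inverse
operation produces partitions, and the same remarks show that it produces a dressed
picture.

(2) By \eqref{D}, we have $\eta_1-\eta_2\ge D>0$, so the new $\eta$ is a partition. Among
the $\alpha_{ij}$ and $\beta_{ij}$, exactly $\alpha_{20}$, $\beta_{01}$ and $\beta_{11}$
change, each increasing by $1$. None of them occurs on a right-hand side in \eqref{LR}.
Hence \eqref{LR} is preserved, $s$ is fixed, and $s'$ increases by $1$.

The integer $v$ is replaced by $v+1$, and $F_2(v+1)=F_2(v)-e$. So the new value of $D$ is
$D-1+e\ge0$. By \eqref{dF}, the change of $d_2(u)$ is
$$
1-(v+1-u)_++(v-u)_+ ,
$$
which is $1$ for $u>v$ and $0$ otherwise. The functions $d_i$ with $i\ge3$ do not involve
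$\eta_2$ or $X_1$. Hence (P3) holds.

(3) By \eqref{dG}, the definitions are symmetric under interchanging $(\lam,\eta)$ with
$(\mu,\theta)$, transposing $A$ and changing the signs of all entries of $X$. This
symmetry turns Part (2) into Part (3).
\end{pf}

\subsection{Primitive pictures}

We call a dressed picture {\it primitive} if $\min(D,s,s')=0$, and denote by
$\DP^{\circ}_k$ the set of primitive dressed pictures of size $k$. The operation $E_{11}$
and this condition correspond to the injection and to the Kronecker tableaux of \cite{BO}.

\begin{lemma}
\label{strings}
We have
$$
Z_k-[2]Z_{k-1}+Z_{k-2}
=\sum_{S\in\DP^{\circ}_k}[D+1]\,W-\sum_{S\in\DP^{\circ}_{k-1}}[D]\,W-B_k,
$$
where
\begin{equation}
\label{B}
B_k=\sum_{\substack{S\in\DP_{k-1}\\ a_{11}=0}}[D+2]\,W
-\sum_{\substack{S\in\DP_{k-2}\\ a_{11}=0}}[D+1]\,W .
\end{equation}
\end{lemma}

\begin{pf}
By Lemma \ref{moves} (1), the dressed pictures are partitioned into strings
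$S,E_{11}S,\dots,E_{11}^NS$, where $S$ is primitive and $N$ is its entry $a_{11}$. The
last members of the strings are the dressed pictures with $a_{11}=0$, and $W$ is constant
on each string. By \eqref{CG},
\begin{multline*}
(1-[2]z+z^2)\sum_{t=0}^N[D+t+1]z^t\\
=[D+1]-[D]z-[D+N+2]z^{N+1}+[D+N+1]z^{N+2}.
\end{multline*}
Multiply by $Wz^{j}$, where $j$ is the size of $S$, and sum over the strings. By
\eqref{Zsum}, the coefficient of $z^k$ is the required identity.
\end{pf}

The hypothesis on $\lam$ is used only in the next lemma.

\begin{lemma}
\label{boundary}
If $b\ge c\ge0$, $k=b+c$ and $\lam_1\ge2b+c-1$, then $(B_k:b-c)=0$.
\end{lemma}

\begin{pf}
Let $S$ be a dressed picture with $a_{11}=0$. The second inequality of \eqref{LR} with
$i=1$ gives $a_{1,j+1}\le\theta_j-\theta_{j+1}$. Hence
$$
\lam_1=\eta_1+\sum_{j\ge2}a_{1j}\le\eta_1+\theta_1 .
$$
By \eqref{forest} and Proposition \ref{pattern}, the vanishing in Lemma \ref{spin} holds
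for the weight of each single pattern.

Suppose that $S$ has size $k-1$. Add $1$ to $\eta_1$ and to $\theta_1$. Then $X$ is a
pattern for the resulting partitions of $k$, with weight $[D+2]W$. Therefore
$([D+2]W:h)=0$ for $h<2(\lam_1+2)-3k$, and this bound is at least $b-c+2$.

If $S$ has size $k-2$, then $([D+1]W:h)=0$ for $h<2\lam_1-3(k-2)$, and this bound is at
least $b-c+4$.
\end{pf}

It remains to cancel the terms $[D]W$ in Lemma \ref{strings}. Such a term vanishes if
$D=0$. If $S$ is primitive and $D>0$, then $s=0$ or $s'=0$, and we define
$$
\Phi S=\begin{cases}E_{21}S&(s=0),\\ E_{12}S&(s>0,\ s'=0).\end{cases}
$$
We call an element $x$ of $X_2$ {\it active} if $x>v$ in the first case, and if $x<v$ in
the second.

\begin{lemma}
\label{Phi}
The map $\Phi$ is an injection from $\{S\in\DP^{\circ}_{k-1}\mid D>0\}$ into
$\DP^{\circ}_k$.
\end{lemma}

\begin{pf}
If $s=0$, then $a_{21}=\eta_1-\eta_2\ge D>0$ by \eqref{D}. So Lemma \ref{moves} (2)
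applies, and $\Phi S$ is a dressed picture with $s=0$. If $s>0$ and $s'=0$, then
$a_{12}=\theta_1-\theta_2\ge D>0$. So Lemma \ref{moves} (3) applies, and $\Phi S$ is a
dressed picture with $s'=0$ and $s>0$. In both cases $\Phi S$ is primitive. The two cases
have disjoint images, and each $E_{ij}$ is injective.
\end{pf}

\begin{lemma}
\label{difference}
Let $S$ be primitive with $D>0$, and let $e$ be the number of active elements of $X_2$,
counted with multiplicity. Write $X_2=\{x,x'\}$, where $x$ is active if $e>0$. Put
$d=d_2(x)$ and $d'=d_2(x')$. Then
$$
\wt(\Phi S)-[D]\,W=\Delta(S)\prod_{i\ge3}W_i,
$$
where all quantities other than $\wt(\Phi S)$ are those of $S$, and
\begin{equation}
\label{Delta}
\Delta(S)=\begin{cases}
0&(e=0),\\
{}[D+d+2][d'+1]&(e=1),\\
{}[D+d+3][d'+2]+[D+d'+2][d+1]&(e=2,\ x\ne x'),\\
{}[D+d+3][d+2]&(e=2,\ x=x').
\end{cases}
\end{equation}
\end{lemma}

\begin{pf}
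By Lemma \ref{moves}, the factors $W_i$ with $i\ge3$ are the same for $S$ and $\Phi S$.
The factor $W_1$ of $\Phi S$ is $[D+e]$, and $d_2$ increases by $1$ at the active elements
of $X_2$ and is unchanged at the others. This settles the case $e=0$. For the other cases
we use \eqref{CG}.

If $e=1$, then $x\ne x'$, and
$$
[D+1][d+2][d'+1]-[D][d+1][d'+1]=[D+d+2][d'+1].
$$
If $e=2$ and $x\ne x'$, then $[D+2][d+2][d'+2]-[D][d+1][d'+1]$ is equal to
$$
\bigl([D+2][d+2]-[D+1][d+1]\bigr)[d'+2]+\bigl([D+1][d'+2]-[D][d'+1]\bigr)[d+1],
$$
which is the third line of \eqref{Delta}. If $e=2$ and $x=x'$, then
\begin{align*}
[D+2]\gs2{d+1}-[D]\gs2d
&=\frac{[d+2]}{[2]}\bigl([D+2][d+3]-[D][d+1]\bigr)\\
&=\frac{[d+2]}{[2]}\bigl([D+d+4]+[D+d+2]\bigr),
\end{align*}
which is the fourth line.
\end{pf}

\subsection{Pictures of three-row shape}

We define the {\it reduced weight} of a primitive dressed picture $S$ by
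$$
\rw(S)=\begin{cases}
\Delta(S^-)\prod_{i\ge3}W_i&\text{if }S=\Phi S^-,\\
\wt(S)&\text{if $S$ is not in the image of }\Phi .
\end{cases}
$$
It is given as a sum of at most two products of Gaussian polynomials. We order the
factors as written, and by $(i,u)$ within the $W_i$. A {\it picture of three-row shape}
is an element of
$$
\PT_{b,c}(\lam,\mu)=\coprod_{S\in\DP^{\circ}_{b+c}}\MF\bigl(\rw(S),\,b-c\bigr).
$$

\begin{theorem}
\label{main}
Let $\nu=(n-b-c,b,c)$ be a partition, and let $\lam\in\PP_n$ satisfy $\lam_1\ge2b+c-1$.
Then
$$
m^{\mu}_{\lam,\nu}=|\PT_{b,c}(\lam,\mu)|\qquad\text{for every }\mu\in\PP_n .
$$
\end{theorem}

\begin{pf}
Put $k=b+c$. Lemmas \ref{strings}, \ref{Phi} and \ref{difference} give
$$
Z_k-[2]Z_{k-1}+Z_{k-2}=\sum_{S\in\DP^{\circ}_k}\rw(S)-B_k .
$$
By \eqref{alt} and \eqref{forest}, we obtain, with no hypothesis on $\lam$,
\begin{equation}
\label{exact}
m^{\mu}_{\lam,\nu}=|\PT_{b,c}(\lam,\mu)|-(B_k:b-c).
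\end{equation}
The last term vanishes by Lemma \ref{boundary}.
\end{pf}

\begin{corollary}
\label{sharpP}
There is a function in $\#\mathsf P$ which is equal to $m^{\mu}_{\lam,\nu}$ whenever
$l(\nu)\le3$ and
$$
\max\{\lam_1,\,l(\lam),\,\mu_1,\,l(\mu)\}\ge2\nu_2+\nu_3-1 .
$$
If $2\nu_2+\nu_3\le\lceil\sqrt n\,\rceil+1$, this condition holds for all
$\lam,\mu\in\PP_n$.
\end{corollary}

\begin{pf}
After interchanging $\lam$ and $\mu$ or conjugating both, Theorem \ref{main} applies. By
Proposition \ref{pattern}, the entries of a pattern lie in $[-n,n]$, and $X_i$ consists of
zeros for $i\ge n$. So a dressed picture has a description of polynomial length, and its
defining conditions can be checked in polynomial time. To find $S^-$, it suffices to undo
$E_{21}$ or $E_{12}$ and test the result. Hence the Laurent polynomial $\rw(S)$ is
computable in polynomial time. As witnesses we may take the pairs $(S,t)$ with
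$S\in\DP^{\circ}_{\nu_2+\nu_3}$ and $1\le t\le(\rw(S):\nu_2-\nu_3)$. The last assertion
follows from $\lam_1\,l(\lam)\ge n$.
\end{pf}

Since $m^{\mu}_{\lam,\nu^{\tp}}=m^{\mu^{\tp}}_{\lam,\nu}$, the rule also covers the
conjugate three-column partitions. The next corollary uses the classical relation between
Kronecker coefficients and the adjoint representation (cf.\ \cite{Stanley}). Let $V_\lam$
be the irreducible $GL_l$-module of highest weight $\lam$, and let $\mathbb S_\rho$ be the
Schur functor.

\begin{corollary}
\label{adjoint}
Let $\lam,\mu$ be partitions of the same size with at most $l$ rows, let $b\ge c\ge0$, and
let $N\ge2b+c$. The multiplicity of $V_\lam$ in
$V_\mu\otimes\mathbb S_{(b,c)}(\mathfrak{sl}_l)$ is
$|\PT_{b,c}(\lam+(N^l),\mu+(N^l))|$.
\end{corollary}

\begin{pf}
Adding $(N^l)$ to $\lam$ and $\mu$ does not change the multiplicity, so suppose this has
been done. For $|\eta|\le N$, the module $V_\lam\otimes V_\eta^*$ is then polynomial,
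hence equal to $\bigoplus_\zeta LR^{\lam}_{\eta,\zeta}V_\zeta$. The same holds for $\mu$.
Since
$\mathbb S_\rho(\mathfrak{gl}_l)=\bigoplus m^{\rho}_{\eta,\theta}V_\eta\otimes V_\theta^*$,
equations \eqref{Zel} and \eqref{w} show that $w(\rho)$ is the multiplicity of $V_\lam$ in
$V_\mu\otimes\mathbb S_\rho(\mathfrak{gl}_l)$ for $|\rho|\le N$. From
$\mathfrak{gl}_l=\mathfrak{sl}_l\oplus\C$, we get the identity of characters
$\mathbb S_\rho(\mathfrak{sl}_l)=\sum_j(-1)^j\mathbb S_{\rho/(1^j)}(\mathfrak{gl}_l)$.
So the required multiplicity is the right-hand side of \eqref{JT}, and Theorem \ref{main}
applies.
\end{pf}

\begin{example}
{\rm
Let $\lam=(N+2,N-2)$ and $\mu=(N,N)$, with $N$ large compared with $b+c$. By \eqref{LR},
we have $a_{21}=0$ and $p:=a_{12}\le4$. Also $v=p-2$, and $X_i$ consists of zeros for
$i\ge2$. The primitive dressed pictures $S_{p,d}$ are indexed by $p$ and $d=d_2(0)\ge0$:
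$$
\begin{array}{c|c|c|c|c}
p&\eta&\theta&D&\rw(S_{p,d})\\ \hline
0&(d+4,d)&(d+2,d+2)&0&0\\
1&(d+3,d)&(d+2,d+1)&1&0\\
2&(d+2,d)&(d+2,d)&2&[d+3][d+1]\\
3&(d+2,d+1)&(d+3,d)&1&[2]\gs2d\\
4&(d+2,d+2)&(d+4,d)&0&\gs2d
\end{array}
$$
Here $\Phi S_{1,d}=S_{0,d}$ and $\Phi S_{2,d}=S_{1,d}$ with $e=0$, while
$\Phi S_{3,d}=S_{2,d+1}$ with $e=2$. In size $4$, the reduced weights add up to
$[4][2]+1=[5]+[3]+[1]$. Hence $m^{\mu}_{\lam,\nu}=1$ for each of $\nu=(2N-4,4)$,
$(2N-4,3,1)$ and $(2N-4,2,2)$.
}
\end{example}

\subsection{The range of the rule}

Theorem \ref{main} becomes false if $2b+c-1$ is replaced by $2b+c-2$. For
$\lam=\mu=(2,1,1)$ and $\nu=(2,2)$, we have $B_2=[3]$, so by \eqref{exact} the set
$\PT_{2,0}(\lam,\mu)$ has one element too many. We have not found a way to cancel $B_k$ in
general. The following proposition shows that no rule can go much below the bound without
covering every three-row partition. Its proof uses a known rectangular symmetry
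(cf.\ \cite{BOR}).

\begin{proposition}
\label{barrier}
Let $\varepsilon>0$. Suppose that a function in $\#\mathsf P$ is equal to
$m^{\mu}_{\lam,\nu}$ for all $\lam,\mu,\nu\in\PP_n$ with $l(\nu)\le3$ and
$\lam_1\ge2\nu_2+\nu_3-n^{\varepsilon}$, and all $n$. Then a function in $\#\mathsf P$ is
equal to $m^{\mu}_{\lam,\nu}$ for all triples with $l(\nu)\le3$.
\end{proposition}

\begin{pf}
Let $\lam,\mu,\nu\in\PP_n$ with $l(\nu)\le3$, and put $t=n^{\lceil1/\varepsilon\rceil}$.
The number $m^{\mu}_{\lam,\nu}=m^{\mu^{\tp}}_{\lam^{\tp},\nu}$ is the multiplicity of
$\mathbb S_{\mu^{\tp}}\C^t\otimes\mathbb S_\nu\C^3$ in
$\mathbb S_{\lam^{\tp}}(\C^t\otimes\C^3)$. The determinant of $\C^t\otimes\C^3$ restricts
to $\det^3\otimes\det^t$. Tensoring with it shows that the Kronecker coefficient does not
change when the triple is replaced by
$$
\hat\lam=(3t,\lam_1,\lam_2,\dots),\quad
\hat\mu=(t,t,t,\mu_1,\mu_2,\dots),\quad
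\hat\nu=\nu+(t,t,t).
$$
These partitions have size $n+3t$, which is polynomial in $n$, and
$$
2\hat\nu_2+\hat\nu_3-\hat\lam_1=2\nu_2+\nu_3\le n\le(n+3t)^{\varepsilon}.
$$
So the given function applies to them.
\end{pf}

\subsection{The pattern formula}
\label{proofpattern}

We now prove Proposition \ref{pattern}. A {\it configuration} is a family of partitions
$(\kappa^{(u)})_{u\in\Z}$ with
$$
|\kappa^{(u)}|=\sum_j(\eta_j-u)_+\quad(u\ge0),\qquad
|\kappa^{(u)}|=\sum_j(\theta_j+u)_+\quad(u\le0),
$$
such that, writing $Q_i(u)=Q_i(\kappa^{(u)})$,
$$
P_i(u):=Q_i(u-1)-2Q_i(u)+Q_i(u+1)+3i\,\delta_{u0}\ge0\qquad(i\ge1,\ u\in\Z).
$$
Put $m_i(u)=m_i(\kappa^{(u)})$. The fermionic formula of Kirillov \cite{Kirillov} and of
Kirillov, Schilling and Shimozono \cite{KSS} states that
\begin{equation}
\label{fermionic}
K_{\eta\theta}=\sum_{\kappa}\prod_{i,u}\gs{m_i(u)}{P_i(u)},
\end{equation}
where $\kappa$ runs over the configurations. In this centered form, it is Theorem 5.3 of
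\cite{LP}, applied to $\eta^{\tp}$ and $\theta^{\tp}$. (There $P_i(u)\ge0$ is imposed only
when $m_i(u)>0$, which is equivalent by Lemma 5.2 of \cite{LP}.)

We will show that the equations
\begin{equation}
\label{corr}
Q_i(u)=\begin{cases}
F_i(u)+\sum_{j\le i}(\eta_j-u)_+&(u\ge0),\\[2pt]
G_i(u)+\sum_{j\le i}(\theta_j+u)_+&(u\le0)
\end{cases}
\end{equation}
define a weight-preserving bijection between patterns and configurations. The two lines
agree at $u=0$ by (P1). Each argument for $u\ge0$ below has a mirror image for $u\le0$,
with $\theta$ and $G$ in place of $\eta$ and $F$.

The multiplicity $n_i(u)$ is the second difference of $F_i$ at $u$. Taking second
differences of \eqref{corr} in $u$ and in $i$, we find
\begin{align}
P_i(u)&=n_i(u)+|\{j\le i\mid\eta_j=u\}|&&(u>0),\label{Pu}\\
P_i(0)&=n_i(0)+2i-\min(i,l(\eta))-\min(i,l(\theta)),\label{P0}\\
d_i(u)&=m_i(u)+\min(\eta_i,u)-\min(\eta_{i+1},u)&&(u\ge0).\label{dm}
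\end{align}

\begin{lemma}
\label{toconf}
Let $X$ be a pattern. Then every $x\in X_i$ satisfies $-\theta_{i+1}\le x\le\eta_{i+1}$,
and \eqref{corr} defines a configuration.
\end{lemma}

\begin{pf}
We show that $F_i(u)=0$ for $u\ge\eta_{i+1}$, by descending induction on $i$. This holds
for large $i$ by (P2). Suppose that it holds for $i$ and $i+1$. Then $d_i(\eta_{i+1})\ge0$
says that $F_{i-1}(\eta_{i+1})\le\eta_i-\eta_{i+1}$. The function $F_{i-1}$ drops by at
least $1$ at each step until it reaches zero. Hence
\begin{equation}
\label{drop}
F_{i-1}(u)\le(\eta_i-u)_+\qquad(u\ge\eta_{i+1}).
\end{equation}
This completes the induction and, with its mirror image, proves the first assertion.

Define $Q_i(u)$ by \eqref{corr}, and put $m_i(u)=2Q_i(u)-Q_{i-1}(u)-Q_{i+1}(u)$. For
$0\le u\le\eta_{i+1}$, we have $m_i(u)=d_i(u)\ge0$ by \eqref{dm}. For $u\ge\eta_{i+1}$, we
have $m_i(u)=(\eta_i-u)_+-F_{i-1}(u)\ge0$ by \eqref{drop}. So $i\mapsto Q_i(u)$ is
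concave. It vanishes at $i=0$, and for large $i$ it is equal to the prescribed size of
$\kappa^{(u)}$. Therefore it comes from a unique partition of that size. Finally,
$P_i(u)\ge n_i(u)\ge0$ by \eqref{Pu} and \eqref{P0}.
\end{pf}

If $k=0$, the lemma shows that the only pattern is the zero pattern, which has weight $1$.
So we assume $k>0$, and put $l=\min(l(\eta),l(\theta))\ge1$.

\begin{lemma}
\label{topattern}
Every configuration comes from a unique pattern by \eqref{corr}.
\end{lemma}

\begin{pf}
For $u\ge0$, let $M_u$ be the largest part among $\kappa^{(u)},\kappa^{(u+1)},\dots$, or
$0$ if they are all empty. We claim that
\begin{equation}
\label{slope}
Q_i(u)-Q_i(u+1)\ge i\qquad(0\le i\le M_u).
\end{equation}
This is trivial for large $u$, and we use descending induction. For $i\le M_{u+1}$, it
follows from $P_i(u+1)\ge0$ and the induction hypothesis. For $M_{u+1}<i\le M_u$, the
partition $\kappa^{(u)}$ has a part at least $i$, while $\kappa^{(u+1)}$ has none. So the
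left-hand side grows by at least $1$ from $i-1$ to $i$. This proves \eqref{slope}.

For $u\ge0$, put $f_i(u)=Q_i(u)-\sum_{j\le i}(\eta_j-u)_+$. If $i\ge M_u$, then
$Q_i(u)=|\kappa^{(u)}|$, so $f_i(u)\ge0$. If $i<M_u$, then $f_i(u)\ge f_i(u+1)$ by
\eqref{slope}. Using descending induction on $u$, and also $Q_i(u)\le|\kappa^{(u)}|$, we
get
\begin{equation}
\label{squeeze}
0\le f_i(u)\le\sum_{j>i}(\eta_j-u)_+ .
\end{equation}
In particular $f_i(u)=0$ for $u\ge\eta_{i+1}$. In the same way,
$g_i(u)=Q_i(u)-\sum_{j\le i}(\theta_j+u)_+$ is nonnegative for $u\le0$ and vanishes for
$u\le-\theta_{i+1}$. It follows that $Q_i(0)=k$ for $i\ge l$.

Extend $f_i$ to $\Z$ by $f_i(u)=g_i(u)+\sigma_i-iu$ for $u\le0$; the two definitions agree
at $0$. Let $n_i(u)=f_i(u-1)-2f_i(u)+f_i(u+1)$. These numbers satisfy \eqref{Pu} and
\eqref{P0}. We check that they are nonnegative.

Let $u>0$. If $u<\eta_i$, then $n_i(u)=P_i(u)\ge0$. If $u\ge\eta_i$, then
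$n_i(u)=f_i(u-1)\ge0$ by \eqref{squeeze}. The case $u<0$ is symmetric. If $i\le l$, then
$n_i(0)=P_i(0)\ge0$. For $i\ge l$, we have
$$
n_i(0)=Q_i(-1)+Q_i(1)-2k+i+\min(i,l(\eta))+\min(i,l(\theta)).
$$
This increases with $i$, so it is at least $n_l(0)\ge0$.

Thus $f_i$ is convex. It vanishes for $u\gg0$ and is equal to $\sigma_i-iu$ for $u\ll0$.
Hence it is the function $F_i$ of a unique multiset $X_i$, which has $i$ elements with sum
$\sigma_i$. So (P1) and \eqref{corr} hold. Condition (P2) follows from \eqref{squeeze},
and (P3) from \eqref{dm}, together with their mirror images.
\end{pf}

It remains to compare the weights. We claim that
$$
\gs{n_i(u)}{d_i(u)}=\gs{m_i(u)}{P_i(u)}\qquad\text{for all }i\ge1,\ u\in\Z .
$$
Let $u>0$ first.
\begin{quote}
(a) If $u<\eta_i$ and $u\le\eta_{i+1}$, then $n_i(u)=P_i(u)$ and $d_i(u)=m_i(u)$, by
\eqref{Pu} and \eqref{dm}.\\
(b) If $\eta_{i+1}<u<\eta_i$, then $P_i(u)=n_i(u)=0$ by \eqref{Pu} and Lemma
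\ref{toconf}. Both sides are $1$.\\
(c) If $u\ge\eta_i$, then $Q_{i-1}(u)=|\kappa^{(u)}|$ by \eqref{squeeze}, so $m_i(u)=0$.
Either $u>\eta_{i+1}$ and $n_i(u)=0$, or $u=\eta_i=\eta_{i+1}$ and $d_i(u)=m_i(u)=0$.
Both sides are $1$.
\end{quote}
The case $u<0$ is symmetric. For $u=0$, we have $d_i(0)=m_i(0)$. If $i\le l$, then also
$n_i(0)=P_i(0)$. If $i>l$, then $Q_{i-1}(0)=k$, so $m_i(0)=0$ and both sides are $1$. This
proves the claim, and Proposition \ref{pattern} now follows from \eqref{fermionic}.

\end{document}
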